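\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}

\title[Smooth schemes over the integers]{The geography of smooth projective schemes over the integers is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

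\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
Grothendieck asked which smooth projective schemes exist over $\Z$. We show that a numerical form of this question has no algorithmic answer: one cannot decide whether given integers are the intersection numbers of globally generated line bundles on a smooth proper $\Z$-scheme. This remains so if the number of line bundles is fixed and the integers are known to occur over $\Z[1/2]$ and over $\Z[1/3]$. We also show that the integral points of any affine scheme of finite type over $\Z$ parametrize, up to projective equivalence, the smooth connected $\Z$-subschemes of a suitable multidegree in a product of projective spaces. Both results rest on a characterization of wonderful models of subspace arrangements, over an arbitrary base, by their intersection numbers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

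Few varieties over $\Q$ have good reduction at every prime, and the problem of describing them goes back to Grothendieck \cite[pages~242--243]{Maz86}. There are deep obstructions, due to Fontaine and Abrashkin \cite{Fon85,Abr90,Fon93} and to Schr\"oer \cite{Sch23}. There are also constructions, among them flag schemes, toric schemes, and the equivariant compactifications of reductive group schemes obtained by S.~Li \cite{Li23} in the adjoint case and by Nath \cite{Nat26} in the isotrivial case. The survey \cite{BMP26} describes the present state of the problem.

A classification should at least tell us which numerical invariants occur. In this paper, we prove that no algorithm does so. Let $\nu\in\Z[t_1,\dots,t_k]$ be homogeneous of degree $n$. A \emph{realization} of $\nu$ over a scheme $S$ is a smooth proper $S$-scheme $X$ with geometrically connected fibers of dimension $n$, together with line bundles $L_1,\dots,L_k$ which on every geometric fiber are globally generated and satisfy
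\[
(t_1L_1+\dots+t_kL_k)^n=\nu(t_1,\dots,t_k).
\]

\begin{theorem}\label{main}
(\S\ref{proofmain}). Let $\Sigma\subset\Z_{\geq2}$ be a recursively enumerable set. There are an integer $k$ and an algorithm which attaches to every $m\geq2$ a homogeneous polynomial $\nu_m\in\Z[t_1,\dots,t_k]$ such that
\begin{itemize}
\item[(1)] for every $m$, the polynomial $\nu_m$ has projective realizations over $\Z[1/2]$ and over $\Z[1/3]$;
\item[(2)] if $m\in\Sigma$, then $\nu_m$ has a projective realization over $\Z$;
\item[(3)] if $m\notin\Sigma$, then $\nu_m$ has no realization over $\Z$.
\end{itemize}
In particular, for a suitable fixed $k$, it is undecidable whether a homogeneous polynomial in $k$ variables has a realization over $\Z$.
\end{theorem}

By (1), no completion of $\Z$ detects the nonexistence in (3). Neither does the method of Fontaine and Abrashkin, because the projective realizations that we construct are rational varieties whose cohomology is generated by divisor classes.

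The source of the undecidability is that the problem contains every Diophantine equation, with an exact correspondence of solutions. Let $P=\prod_{i=1}^k\PP^{n_i}_\Z$ and $G=\prod_{i=1}^k\PGL_{n_i+1}$. For a homogeneous class $\gamma$ in the Chow ring $\Z[h_1,\dots,h_k]/(h_i^{n_i+1})$ of the fibers of $P$, let $\cH_\gamma(S)$ be the set of closed subschemes of $P_S$ which are smooth over $S$ and whose geometric fibers are connected of class $\gamma$.

\begin{theorem}\label{universal}
(\S\ref{proofuniversal}). For every nonempty affine scheme $Y$ of finite type over $\Z$, there are $P$ and $\gamma$ as above and a $G$-invariant morphism of functors $\rho\colon\cH_\gamma\to Y$ which has a section. If $R$ is a ring whose finitely generated projective modules are free, for instance $R=\Z$, then $\rho$ induces a bijection
\[
\cH_\gamma(R)/G(R)\xrightarrow{\ \sim\ }Y(R).
\]
\end{theorem}

Note that $\cH_\gamma$ accounts for \emph{all} the smooth connected subschemes of class $\gamma$, and not only for one component of a Hilbert scheme. Our method also applies to other rings of integers.

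\begin{corollary}\label{numberrings}
(\S\ref{applications}). Let $\cO_K$ be the ring of integers of a number field. For a suitable fixed $k$, no algorithm decides, given a product $P$ of $k$ projective spaces and a class $\gamma$, whether $\cH_\gamma(\cO_K)$ is nonempty.
\end{corollary}

These results fall short of a full answer to Grothendieck's question in two respects. First, they concern schemes together with globally generated line bundles. We do not prove that it is undecidable whether an abstract deformation class contains a smooth proper $\Z$-scheme. Secondly, our dimensions are unbounded, so we say nothing about the classification of surfaces over $\Z$, which is left open in \cite{BMP26}.

\subsection{Classical universality theorems}
The encoding of equations by incidences of linear subspaces is due to von Staudt. It underlies Mn\"ev's universality theorem \cite{Mne88}, its scheme-theoretic versions \cite{Laf03,LV13}, and Vakil's results on singularities of moduli spaces \cite{Vak06}. These theorems put auxiliary points in general position, and hence do not preserve integral points. For matroids this loss is unavoidable: a matroid which is realized over $\Z$ with the same ranks modulo every prime is regular, and regularity is decidable by Tutte's theorem \cite{Tut58}. Over $\Q$, realizability of matroids is equivalent to Hilbert's tenth problem for $\Q$ \cite{Stu87}. K\"uhne and Yashfe \cite{KY22} proved an undecidability theorem for subspace arrangements over a field. There the dimension of the ambient space is unknown, whereas here it is part of the input. Von Staudt's constructions with matrix entries are treated in \cite{KPY23}.

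The varieties that we use are the wonderful models of De Concini and Procesi \cite{DP95}. Their multidegrees were computed by B.~Li \cite{Li18}. Other instances of subvarieties which are controlled by their multidegrees appear in \cite{Bri03} and \cite{AST13}.

\subsection{The proof of Theorem~\ref{main}}
The argument has a geometric part and a linear-algebraic part, after which we invoke the theorem of Davis, Putnam, Robinson and Matiyasevich.

\subsubsection{From schemes to arrangements}
To a combinatorial type $\cL$ of subspace arrangements we attach a polynomial $\nu_\cL$, which is realized by the wonderful model of any arrangement of this type (Lemma~\ref{volume}). Conversely, any realization of $\nu_\cL$ over any base produces an arrangement of type $\cL$ (Theorem~\ref{recovery}). Over a field, the intersection numbers force one line bundle to define a birational map to a projective space and the others to define linear projections. They also determine how the centers of these projections meet. Cohomology and base change then handles a general base.

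\subsubsection{From arrangements to equations}
In an arrangement over $\Z$, no intersection may jump modulo a prime, while von Staudt configurations have many accidental incidences of this kind. We avoid them by placing each required incidence in its own copy of the ambient module, and by identifying all the copies through one further subspace (Proposition~\ref{separation}). No inequation is then imposed on the unknowns. To keep $k$ fixed, we let the parameter $m$ enter only as the rank of a module, and recover it as a trace (Theorem~\ref{family}).

\subsection{Notation and conventions}
A subbundle of a vector bundle is a submodule with locally free quotient of finite rank. For a vector bundle $V$, the scheme $\PP(V)$ parametrizes line subbundles of $V$. Two subbundles are \emph{disjoint} if they meet in zero in every fiber. We use freely that a fiberwise injective map of vector bundles is an isomorphism onto a subbundle, and that an inclusion between subbundles of equal rank is an equality.

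\section{Recollection of wonderful models}\label{models}

This section treats the models of \cite{DP95} over an arbitrary base. We give the short proofs, since we need both their smoothness over $\Z$ and the independence of their intersection numbers from the characteristic.

\subsection{The setup}
A \emph{type} is a finite lattice $\cL$, with least element $0$ and greatest element $1\neq0$, together with an order-preserving function $d\colon\cL\to\Z_{\geq0}$ such that $d(0)=0$ and
\begin{equation}\label{small}
2d(a)+2\leq d(1)\qquad\text{for all }a\in\cL':=\cL\setminus\{1\}.
\end{equation}
We set $n=d(1)-1$ and $n_a=n-d(a)$, so that $n_a\geq1$ for $a\in\cL'$.

\begin{definition}
An \emph{arrangement of type $\cL$} over a scheme $S$ is a vector bundle $V$ of rank $d(1)$ with subbundles $F_a\subset V$ of rank $d(a)$, for $a\in\cL$, such that $F_a\subset F_b$ whenever $a\leq b$, and $F_a\cap F_b=F_{a\wedge b}$ in every fiber. We write $V_a=V/F_a$. The type $\cL$ is \emph{admissible} if there is an arrangement of type $\cL$ over some field.
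\end{definition}

The map $V_{a\wedge b}\to V_a\oplus V_b$ is fiberwise injective, so the equality $F_a\cap F_b=F_{a\wedge b}$ also holds over $S$ and after any base change.

\subsection{Smoothness}
The \emph{wonderful model} of an arrangement is the closed subscheme
\[
W\subset\prod_{a\in\cL'}\PP(V_a)
\]
of those tuples $(\ell_a)$ for which $V_a\to V_b$ maps $\ell_a$ into $\ell_b$ whenever $a\leq b$. The projection $W\to\PP(V_0)=\PP(V)$ is an isomorphism over the fiberwise dense open $\Omega=\PP(V)\setminus\bigcup_{a\in\cL'}\PP(F_a)$.

For a chain $C=\{0=a_0<\dots<a_j\}$ in $\cL'$, we define $W_C\subset\prod_{a\in C}\PP(V_a)$ by the same conditions. To give a point of $W_C$, one chooses $\ell_{a_j}$ in $V_{a_j}$, and then successively $\ell_{a_{i-1}}$ in the preimage of $\ell_{a_i}$. This preimage is an extension of $\ell_{a_i}$ by $F_{a_i}/F_{a_{i-1}}$. Thus $W_C$ is a tower of projective bundles of relative dimension $n$ over $S$.

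\begin{proposition}\label{smooth}
The scheme $W$ is smooth and proper over $S$, with geometrically integral fibers of dimension $n$. Each projection $W\to W_C$ is birational on geometric fibers.
\end{proposition}

\begin{proof}
For a chain $C$ as above and $b\in\cL'$, let $C(b)$ be the largest element of $C$ which is $\leq b$. Let $U_C\subset W$ and $U'_C\subset W_C$ be the open subschemes on which none of the maps $\ell_{C(b)}\to V_b$ vanishes. The projection $U_C\to U'_C$ is an isomorphism, whose inverse takes $\ell_b$ to be the image of $\ell_{C(b)}$. Indeed, if $b\leq c$, then $C(b)\leq C(c)$, so these images satisfy the equations of $W$. Hence $U_C$ is smooth over $S$.

We check that the $U_C$ cover $W$. Let $(\ell_a)$ be a geometric point, and set $a_0=0$. Suppose that $a_i\neq1$ has been defined. The set of $b\geq a_i$ with $\ell_{a_i}\subset F_b/F_{a_i}$ contains $1$, is stable under meets, and does not contain $a_i$. Let $a_{i+1}$ be its least element. We eventually reach $a_{j+1}=1$, and we put $C=\{a_0,\dots,a_j\}$. If $b\in\cL'$ and $C(b)=a_i$, then $a_{i+1}\not\leq b$, so $\ell_{a_i}\to V_b$ is nonzero. Thus the point lies in $U_C$.

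Every geometric fiber of $W$ is therefore covered by irreducible open subsets, all of which contain the fiber of $\Omega$. The remaining assertions follow.
\end{proof}

\subsection{The volume polynomial}
The duals $\ell_a^\vee$ of the tautological line bundles are globally generated on the fibers of $W$. Let $h_a$ be their first Chern classes. For hyperplane arrangements, the quadratic relation in the next proof appears in \cite{LLPP24}.

\begin{lemma}\label{volume}
Let $\cL$ be admissible. For the wonderful model of an arrangement of type $\cL$ over an algebraically closed field, the polynomial
\[
\nu_\cL:=\Big(\sum_{a\in\cL'}t_ah_a\Big)^n
\]
depends only on $(\cL,d)$, and an algorithm computes it from $(\cL,d)$.
\end{lemma}

\begin{proof}
Let $a,b\in\cL'$ be incomparable, and set $c=a\wedge b$. The map $\ell_c\to\ell_a\oplus\ell_b$ vanishes nowhere, so $(h_c-h_a)(h_c-h_b)=0$, that is,
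\[
h_ah_b=h_ch_a+h_ch_b-h_c^2 .
\]
Give $h_a$ the weight $\#\{x\in\cL: x\leq a\}$. Each monomial on the right has smaller total weight than $h_ah_b$. By repeating this substitution, we write any monomial of degree $n$ as an integral combination of monomials whose indices form a chain, in a way which involves only $\cL$. By Proposition~\ref{smooth} and the projection formula, the degree of such a monomial can be computed on some $W_C$. There it is given by the projective bundle formula, which involves only the ranks $d(a)$ for $a\in C$.
\end{proof}

We put $P_\cL=\prod_{a\in\cL'}\PP^{n_a}_\Z$, and let $\gamma_\cL$ be the class of dimension $n$ with $\gamma_\cL\cdot(\sum t_ah_a)^n=\nu_\cL$. If all the $V_a$ are free, a choice of bases makes $W$ an element of $\cH_{\gamma_\cL}(S)$. Every element of $\cH_{\gamma_\cL}(S)$, equipped with the restrictions of the hyperplane bundles, is a projective realization of $\nu_\cL$.

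\section{Numerical characterization of wonderful models}\label{numerical}

We fix an admissible type $\cL$. The aim of this section is to extract an arrangement from an arbitrary realization $(X,(L_a)_{a\in\cL'})$ of $\nu_\cL$.

\subsection{Over a field}

\begin{proposition}\label{field}
Let $(X,(L_a))$ be a realization of $\nu_\cL$ over an algebraically closed field, and set $V=H^0(X,L_0)^\vee$. There are an arrangement $(F_a)$ of type $\cL$ in $V$ and isomorphisms $V/F_a\cong H^0(X,L_a)^\vee$ such that the complete linear systems of the $L_a$ define a birational morphism from $X$ onto the wonderful model $W$.
\end{proposition}

\begin{proof}
Write $V_a=H^0(X,L_a)^\vee$, and let $\phi_a\colon X\to\PP(V_a)$ be the associated morphism, whose image lies in no hyperplane. We compare $X$ with the wonderful model $W'$ of some arrangement of type $\cL$, possibly over another algebraically closed field. The subspaces of the latter arrangement have codimension at least $2$, so a general line avoids them. Computing on $W'$, we find
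\begin{equation}\label{ones}
L_0^n=1\qquad\text{and}\qquad L_0^{n-1}L_a=1\quad(a\in\cL').
\end{equation}

By the first equality, $\phi_0$ is birational onto a subvariety of degree one, which must be all of $\PP(V)$. Its inverse $\psi$ is defined on an open $U\subset\PP(V)$ whose complement has codimension at least $2$. Since $\psi(U)$ is closed and dense in $\phi_0^{-1}(U)$, the morphism $\phi_0$ is an isomorphism over $U$. A general line $\Lambda$ lies in $U$, and $\psi(\Lambda)$ represents $L_0^{n-1}$. The second equality in \eqref{ones} therefore says that $\phi_a\circ\psi$ is given by forms of degree one, that is, by a linear map $u_a\colon V\to V_a$. This map is surjective because $\phi_a(X)$ lies in no hyperplane. We set $F_a=\ker u_a$.

\begin{claim}\label{images}
For a nonempty $J\subset\cL'$, the image of $X$ in $\prod_{a\in J}\PP(V_a)$ has the same dimension as the corresponding image of $W'$.
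\end{claim}

\begin{proof}[Proof of Claim~\ref{images}]
Let $e$ be the dimension of the image, and set $L_J=\sum_{a\in J}L_a$. Then $L_J^iL_0^{n-i}=0$ for $i>e$. On the other hand, $L_J^e$ is represented by the preimage of a general linear section of the image. This is an effective cycle with a component which meets $\psi(U)$, so $L_J^eL_0^{n-e}>0$. Hence $e$ is determined by $\nu_\cL$. The same argument applies to $W'$.
\end{proof}

Taking $J=\{a\}$, we get $\dim F_a=d(a)$. For $a,b\in\cL'$, it follows from \eqref{small} that $F_a+F_b\neq V$. Choose a vector $x\notin F_a+F_b$. An equality $\lambda x+f=\mu x+g$ with $f\in F_a$ and $g\in F_b$ forces $\lambda=\mu$ and $f=g$. So the fiber through $x$ of the rational map $\PP(V)\dashrightarrow\PP(V_a)\times\PP(V_b)$ has dimension $\dim(F_a\cap F_b)$, and the image of this map has dimension $n-\dim(F_a\cap F_b)$. The same formula holds for $W'$. By Claim~\ref{images} with $J=\{a,b\}$, we obtain
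\[
\dim(F_a\cap F_b)=d(a\wedge b).
\]
For $a\leq b$ this gives $F_a\subset F_b$. For arbitrary $a$ and $b$ we deduce that $F_{a\wedge b}\subset F_a\cap F_b$, and equality holds by dimension. Thus, with $F_1=V$, we have an arrangement of type $\cL$. The image of $X$ in $\prod\PP(V_a)$ is the closure of the graph of the projections $u_a$, which is $W$ by Proposition~\ref{smooth}. Finally, $X\to W$ is birational because $\phi_0$ is.
\end{proof}

We will use the following theorem of Chatzistamatiou and R\"ulling \cite{CR11}, which is classical in characteristic zero: a proper birational morphism $q\colon X'\to X''$ of smooth varieties over an algebraically closed field satisfies $Rq_*\cO_{X'}=\cO_{X''}$.

\begin{lemma}\label{vanishing}
In the situation of Proposition~\ref{field}, let $a\leq b$ in $\cL'$. Then
\[
H^1(X,L_a)=H^1(X,L_a\otimes L_b^{-1})=0,
\]
and $H^0(X,L_a\otimes L_b^{-1})$ is the line spanned by the pullback of the tautological map $\ell_a\to\ell_b$.
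\end{lemma}

\begin{proof}
Let $Z\subset\PP(V_a)\times\PP(V_b)$ be the variety of pairs for which $\ell_a$ maps into $\ell_b$. The morphism $q\colon X\to Z$ is the birational morphism $X\to W_{\{0,a,b\}}$ followed by a projective bundle, possibly of relative dimension zero. Hence $Rq_*\cO_X=\cO_Z$, and we may compute on $Z$.

Now $Z$ is the blow-up of $\PP(V_a)$ along the linear subspace $\PP(F_b/F_a)$, which is empty or of codimension $n_b+1\geq2$. So $\ell_a^\vee$ has the cohomology of $\cO_{\PP(V_a)}(1)$. The section $\ell_a\to\ell_b$ of $\ell_a^\vee\otimes\ell_b$ cuts out the exceptional divisor $E$. The sheaf $\cO_E(E)$ restricts to $\cO(-1)$ on the fibers $\PP^{n_b}$ of $E$, so it has no cohomology. Thus $H^i(Z,\cO_Z(E))=H^i(Z,\cO_Z)$ for all $i$, and the lemma follows.
\end{proof}

\subsection{Over an arbitrary base}

\begin{theorem}\label{recovery}
Let $(f\colon X\to S,(L_a))$ be a realization of $\nu_\cL$ over a scheme $S$.
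\begin{itemize}
\item[(1)] The vector bundle $V=(f_*L_0)^\vee$ carries an arrangement of type $\cL$, whose formation commutes with isomorphisms and with base change. If $X$ is the wonderful model of an arrangement, we get back this arrangement.
\item[(2)] If $X\in\cH_{\gamma_\cL}(S)$, with the hyperplane bundles, then there are isomorphisms $\PP(V_a)\cong\PP^{n_a}_S$ which carry the wonderful model of the arrangement in (1) onto $X$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) By Lemma~\ref{vanishing} and cohomology and base change, the sheaves $f_*L_a$ and
\[
\mathcal N_{ab}=f_*(L_a\otimes L_b^{-1})\qquad(a\leq b)
\]
are locally free, of ranks $n_a+1$ and $1$, and commute with base change. Consider the multiplication map
\[
\mathcal N_{0a}\otimes f_*L_a\longrightarrow f_*L_0=V^\vee .
\]
On a geometric fiber it is, up to a nonzero scalar, the transpose of the surjection $u_a$. Its image is therefore a subbundle, and we let $F_a\subset V$ be the annihilator of this image. The map $\mathcal N_{0a}\otimes\mathcal N_{ab}\to\mathcal N_{0b}$ is nonzero on each fiber, so it is an isomorphism. Hence the image attached to $b$ lies in the image attached to $a$, that is, $F_a\subset F_b$. The condition on intersections concerns only the fibers, and holds by Proposition~\ref{field}. If $X$ is a wonderful model, then $\ell_0\to\ell_a$ generates $\mathcal N_{0a}$, which gives the last assertion.

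(2) The map $\cO_S^{n_a+1}\to f_*L_a$ given by the coordinates is an isomorphism. Indeed, a geometric fiber of $X$ maps onto the projective space of the complete linear system of $L_a$, so this system has no proper subsystem without base points. By construction $V_a^\vee=\mathcal N_{0a}\otimes f_*L_a$, whence $\PP(V_a)\cong\PP^{n_a}_S$.

Locally on $S$, choose generators $s_{0a}$ of the $\mathcal N_{0a}$, and define $s_{ab}$ by $s_{0b}=s_{0a}s_{ab}$. The inclusion $V_b^\vee\subset V_a^\vee$ then becomes multiplication by $s_{ab}$. This means that on $X$ the map $\ell_a\to V_b$ factors through $s_{ab}\colon\ell_a\to\ell_b$. So $X$ is a closed subscheme of $W$. Both are flat and finitely presented over $S$, and they have the same geometric fibers by Proposition~\ref{field}. Hence $X=W$.
\end{proof}

\section{Arrangements attached to equations}\label{encoding}

We now turn systems of matrix equations into types. The intermediate notion is a list of incidences in which nothing is required of the pairs that are not listed.

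\subsection{Incidence systems}

\begin{definition}
An \emph{incidence system} consists of an integer $r\geq1$, a finite set of labels $A$ with ranks $0\leq r_A\leq r$, and a nonempty list of conditions, numbered $c=1,\dots,q$. Each condition involves two distinct labels, and reads either ``$A\subset B$'' or ``$A$ and $B$ are disjoint''. We require that every label occur in some condition, and that no two conditions involve the same pair of labels.

A \emph{solution} over $S$ is a vector bundle $N$ of rank $r$ with a subbundle of rank $r_A$ for each label $A$, again denoted by $A$, such that the conditions hold.
\end{definition}

\begin{proposition}\label{separation}
From an incidence system which has a solution over some field, one can compute an admissible type $\cL$ with the following properties. The underlying lattice of $\cL$ depends only on the labels and the conditions, and not on the ranks.
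\begin{itemize}
\item[(1)] A solution over $S$ gives an arrangement of type $\cL$ over $S$. If $S$ is affine and all the bundles $N$, $A$ and $N/A$ are free, then so are all the $V_a$.
\item[(2)] An arrangement of type $\cL$ over $S$ gives a solution over $S$, compatibly with isomorphisms and with base change. The arrangement in (1) gives back the initial solution.
\item[(3)] If $S=\Spec R$ and finitely generated projective $R$-modules are free, then two arrangements with isomorphic solutions are isomorphic.
\end{itemize}
\end{proposition}

\begin{proof}
Given a solution, set
\[
T=N_1\oplus\dots\oplus N_q,\qquad V=T\oplus\cO_S^{\,qr+2},
\]
where each $N_c$ is a copy of $N$. We call the following subbundles of $T$ the \emph{generators}:
\begin{itemize}
\item the zero subbundle, the summands $N_c$, and the partial sums $T_j=N_1\oplus\dots\oplus N_j$ for $1\leq j\leq q$;
\item the copy $A_c\subset N_c$ of $A$, whenever $A$ occurs in the condition $c$;
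\item $A_{cc'}=A_c\oplus A_{c'}$, whenever $c<c'$ and $A$ occurs in both $c$ and $c'$;
\item the kernel $K$ of the sum map $T\to N$.
\end{itemize}
The set $\mathcal G$ of names of generators depends only on the labels and the conditions. Let $\cL$ be the set of subsets of $\mathcal G$, ordered by reverse inclusion. For $I\in\cL$, let $F_I$ be the intersection of the generators named in $I$, with $F_\emptyset=V$.

\begin{claim}\label{ranks}
Each $F_I$ is a subbundle whose formation commutes with base change. Its rank $d(I)$ can be computed from the incidence system, and does not depend on the solution.
\end{claim}

\begin{proof}[Proof of Claim~\ref{ranks}]
If the condition $c$ involves $A$ and $B$, then the family $\{0,A,B,N\}$ is closed under intersection, according to a rule which is dictated by $c$ and is valid after any base change. Every generator other than $K$ has the form $\bigoplus_cD_c$ with $D_c$ in the $c$-th family, and such subbundles are intersected one summand at a time. This settles the case in which $K$ is not named in $I$.

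Two distinct conditions share at most one label, so two distinct names $A_{cc'}$ have different pairs $\{c,c'\}$. Consequently, the intersection of a nonempty set of generators other than $K$ is some $T_j$, or is some $A_{cc'}$, or lies in a single $N_c$, and the names tell us which case occurs. Intersecting further with $K$, we obtain, respectively, the kernel of the sum map $N^{\oplus j}\to N$, the antidiagonal copy of $A$, or zero. Together with $K=K\cap T_q$, this covers all the remaining $I$.
\end{proof}

Since a solution exists over some field, $d$ is order-preserving. We have $d(\mathcal G)=0$, $d(\emptyset)=2qr+2$, and $d(I)\leq qr$ for $I\neq\emptyset$. So $\cL$ is an admissible type, and $(F_I)$ is an arrangement. The list in the proof of Claim~\ref{ranks} shows that each $V/F_I$ is a successive extension of bundles of the form $\cO_S$, $N$, $A$ and $N/A$. This proves (1).

For (2), consider any arrangement of type $\cL$, and denote its members indexed by singletons by their names in $\mathcal G$. For two names $x$ and $y$, we have $x\subset y$ if $d(\{x,y\})=d(\{x\})$, and $x$ and $y$ are disjoint if $d(\{x,y\})=0$. In particular, $T_1=N_1$, and $T_{j-1}$ and $N_j$ are disjoint subbundles of $T_j$. Comparing ranks, we get $T_q=\bigoplus_cN_c$. Similarly, $A_c\subset N_c$ and $A_{cc'}=A_c\oplus A_{c'}$.

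We have $K\subset T_q$, and we put $N=T_q/K$, a vector bundle of rank $r$. Each $N_c$ is disjoint from $K$, so $N_c\to N$ is an isomorphism, and $A_c$ maps onto a subbundle of $N$ of rank $r_A$. This subbundle does not depend on $c$. Indeed, $A_{cc'}/(A_{cc'}\cap K)$ has rank $r_A$ and injects fiberwise into $N$, and its image contains the images of both $A_c$ and $A_{c'}$. We have thus attached a subbundle of $N$ to each label. The condition $c$ holds in $N$ because it holds in $N_c$. This proves (2).

Under the isomorphisms $N_c\cong N$, the subbundle $K$ is the kernel of the sum map. So the solution determines $T_q$ with all the generators, and hence with all the $F_I$ for $I\neq\emptyset$. Under the hypothesis of (3), we also have $V\cong T_q\oplus\cO_S^{\,qr+2}$, and (3) follows.
\end{proof}

\subsection{Matrix equations}
Consider finitely many equations, given by noncommutative polynomials with integer coefficients in unknowns $x_1,\dots,x_s$. A \emph{solution of rank $m$} over $S$ is a vector bundle $M$ of rank $m$ with endomorphisms $x_1,\dots,x_s$ which satisfy the equations. We allow one additional requirement: that a designated unknown $e$ be a \emph{projector of rank one}, that is, an idempotent whose image is a line bundle. The next proposition is von Staudt's construction, arranged so that every step is transversal over any ring.

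\begin{proposition}\label{staudt}
From such a system and $m\geq1$, one can compute an incidence system whose solutions over any $S$ are equivalent, compatibly with base change, to the solutions of rank $m$. Its labels and conditions do not depend on $m$. If $S$ is affine and $M$ is free, as well as the image and the kernel of $e$ when $e$ is present, then all the bundles $N$, $A$ and $N/A$ are free.
\end{proposition}

\begin{proof}
We move the terms with negative coefficients to the other side of each equation, and introduce a new unknown for each partial sum and partial product. We may thus assume that all the equations have the form
\begin{equation}\label{basic}
w=yx+z,\qquad w,x,y,z\in\{0,1,x_1,\dots,x_s\}.
\end{equation}

We take $r=3m$. The following two operations enlarge an incidence system without changing its solutions.
\begin{itemize}
\item If $A$ and $B$ are disjoint in every solution, add a label $C$ of rank $r_A+r_B$ with $A\subset C$ and $B\subset C$. Necessarily $C=A+B$.
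\item If $A+B=N$ in every solution, add a label $C$ of rank $r_A+r_B-r$ with $C\subset A$ and $C\subset B$. Necessarily $C=A\cap B$.
\end{itemize}

As the \emph{first step}, take labels $E_1,E_2,E_3$ of rank $m$. Require $E_1$ and $E_2$ to be disjoint, form $E_1+E_2$, and require it to be disjoint from $E_3$. Then form $E_1+E_3$ and $E_2+E_3$. For $i=2,3$, add a label of rank $m$ which is contained in $E_1+E_i$ and disjoint from both $E_1$ and $E_i$. It is the graph of an isomorphism $E_1\to E_i$. A solution of this system amounts to the bundle $M=E_1$, with $N=M^{\oplus3}$. We write $(\xi,\eta,\zeta)$ for the coordinates on $N$, and for endomorphisms $x,y$ of $M$ we set
\[
[x,y]=\{\eta=x\xi,\ \zeta=y\xi\}\subset N.
\]
So far we have labels for $[0,0]=E_1$, for $[1,0]$ and for $[0,1]$.

As the \emph{second step}, for each unknown $x_i$, add a label of rank $m$ which is contained in $E_1+E_2$ and disjoint from $E_2$. Such a subbundle is $[x_i,0]$ for a unique endomorphism $x_i$, which is arbitrary.

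As the \emph{third step}, we use the two operations to form, for $x,y,z\in\{0,1,x_1,\dots,x_s\}$, the subbundles
\begin{align*}
[1,1]&=([1,0]+E_3)\cap([0,1]+E_2),\\
[y,y]&=([y,0]+E_3)\cap([0,0]+[1,1]),\\
[x,y]&=([x,0]+E_3)\cap([y,y]+E_2),\\
\infty_y&:=([0,0]+[1,y])\cap(E_2+E_3)=\{\xi=0,\ \zeta=y\eta\},\\
[0,z]+\infty_y&=\{\zeta=y\eta+z\xi\}.
\end{align*}
Each sum here is a sum of disjoint subbundles. Each intersection is that of two subbundles of rank $2m$ which meet in dimension $m$ in every fiber, and which therefore span $N$. So the operations are permitted. Equation \eqref{basic} is now equivalent to the condition
\[
[x,w]\subset[0,z]+\infty_y ,
\]
which we add. We use fresh labels each time we perform a construction, so no pair of labels occurs twice.

Finally, if $e$ is present, add a label of rank $1$ contained in $[e,0]$ and in $[1,0]$, and a label of rank $m-1$ contained in $[e,0]$ and in $[0,0]$. They correspond to subbundles of $M$ on which $e$ acts by $1$ and by $0$, and these are necessarily complementary. So they exist exactly when $e$ is a projector of rank one, and they are then unique. The assertion on freeness follows from the explicit form of the subbundles.
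\end{proof}

\section{Universality and undecidability}\label{proofs}

We now combine the three preceding sections. Fix a system of matrix equations and an integer $m$ such that there is a solution of rank $m$ over some field. Let $\cL$ be the type given by Propositions~\ref{staudt} and~\ref{separation}. We have constructions
\begin{equation}\label{down}
\{\text{realizations of }\nu_\cL\}\longrightarrow\{\text{arrangements of type }\cL\}\longrightarrow\{\text{solutions of rank }m\},
\end{equation}
which commute with isomorphisms and with base change. In the other direction, a solution over an affine scheme $S$ which satisfies the freeness hypothesis of Proposition~\ref{staudt} has a wonderful model in $\cH_{\gamma_\cL}(S)$, and \eqref{down} takes this model back to the given solution.

\subsection{Proof of Theorem~\ref{universal}}\label{proofuniversal}
Write $Y=\Spec\Z[x_1,\dots,x_s]/(f_1,\dots,f_l)$, lift the $f_j$ to noncommutative polynomials, and take $m=1$. Endomorphisms of a line bundle are scalars, so a solution of rank one over $S$ is a line bundle together with a point of $Y(S)$. Since $Y$ is nonempty, there is a solution over some field. Put $P=P_\cL$ and $\gamma=\gamma_\cL$. Then \eqref{down} defines $\rho\colon\cH_\gamma\to Y$, and the wonderful model of the universal solution over $Y$ is a section of $\rho$.

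An element $g\in G(S)$ lifts Zariski locally to $\prod\GL_{n_a+1}$. Hence $X$ and $gX$ are locally isomorphic as realizations, and $\rho(gX)=\rho(X)$.

Now suppose that finitely generated projective $R$-modules are free, and that $X,X'\in\cH_\gamma(R)$ have the same image in $Y(R)$. Their solutions are isomorphic, and so are their arrangements, by Proposition~\ref{separation}~(3). An isomorphism of arrangements induces isomorphisms $\PP(V_a)\cong\PP(V'_a)$ which identify the two wonderful models. By Theorem~\ref{recovery}~(2), these amount to an element of $G(R)$ which carries $X$ to $X'$. \qed

\subsection{A bounded number of line bundles}
The commutator identity in the next proof is the one which defines Calogero--Moser pairs \cite{KKS78}.

\begin{theorem}\label{family}
Let $f_1,\dots,f_l\in\Z[t,x_1,\dots,x_s]$. For $m\geq2$, let $Y_m\subset\mathbb A^s_\Z$ be defined by the equations $f_j(m,x)=0$, and assume that every $Y_m$ is a nonempty scheme. There are an integer $k$ and a computable sequence of admissible types $\cL_m$ with $\#\cL'_m=k$ such that, for every ring $R$, the following are equivalent:
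\begin{itemize}
\item[(a)] $Y_m(R)\neq\emptyset$;
\item[(b)] $\cH_{\gamma_{\cL_m}}(R)\neq\emptyset$;
\item[(c)] $\nu_{\cL_m}$ has a realization over $R$.
\end{itemize}
\end{theorem}

\begin{proof}
Choose noncommutative lifts $\tilde f_j$ of the $f_j$. Consider the system in the unknowns $e,u,v,t,x_1,\dots,x_s$, where $e$ is a projector of rank one, given by
\[
t=ete,\qquad x_i=ex_ie,\qquad uv-vu=1-t,\qquad e\tilde f_j(t,x_1,\dots,x_s)=0 .
\]
It does not depend on $m$.

Suppose that it has a solution of rank $m$ over $R$. The image of $e$ is a line bundle, so $t=\tau e$ and $x_i=\alpha_ie$ with $\tau,\alpha_i\in R$. Taking traces in the third equation gives $\tau=m$. The last equations then read $f_j(m,\alpha)e=0$, so $\alpha\in Y_m(R)$.

Conversely, let $\alpha\in Y_m(R)$. Let $M$ be free with basis $b_0,\dots,b_{m-1}$, and put
\[
u(b_i)=i\,b_{i-1},\qquad v(b_i)=b_{i+1},\qquad\text{where }b_{-1}=b_m=0 .
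\]
Let $e$ be the coordinate projector onto $Rb_{m-1}$. The commutator $uv-vu$ fixes $b_i$ for $i<m-1$ and multiplies $b_{m-1}$ by $1-m$, so it equals $1-me$. With $t=me$ and $x_i=\alpha_ie$, we obtain a solution of rank $m$ which satisfies the freeness hypothesis of Proposition~\ref{staudt}.

In particular, a solution of rank $m$ exists over some field, and we let $\cL_m$ be the associated type. Its underlying lattice does not depend on $m$, by Propositions~\ref{separation} and~\ref{staudt}. The wonderful model of the solution just constructed shows that (a) implies (b). We noted at the end of Section~\ref{models} that (b) implies (c). Finally, (c) implies (a) by \eqref{down} and the trace computation above.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{proofmain}
By the theorem of Davis, Putnam, Robinson and Matiyasevich (see \cite{Dav73}), there is an $f\in\Z[t,x_1,\dots,x_s]$ such that an integer $m\geq2$ lies in $\Sigma$ if and only if $f(m,x)=0$ has a solution in $\Z^s$. We apply Theorem~\ref{family} to the polynomial
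\[
f(t,x)\,(2y-1)(3y-1),
\]
where $y$ is one more unknown, and set $\nu_m=\nu_{\cL_m}$. This polynomial is computable by Lemma~\ref{volume}. Every $Y_m$ has a point over $\Z[1/2]$ and a point over $\Z[1/3]$, and it has a point over $\Z$ exactly when $m\in\Sigma$. Parts (1) and (2) follow from the implication (a)$\Rightarrow$(b), and part (3) from (c)$\Rightarrow$(a). For the last assertion, take a set $\Sigma$ which is recursively enumerable but not recursive. \qed

\subsection{Applications}\label{applications}

\begin{proof}[Proof of Corollary~\ref{numberrings}]
By the theorem of Koymans and Pagano \cite{KP24}, proved independently by Alp\"oge, Bhargava, Ho and Shnidman \cite{ABHS25}, the subset $\Z\subset\cO_K$ is Diophantine: it is a projection of the set of $\cO_K$-solutions of finitely many polynomial equations with coefficients in $\cO_K$.

We may take the coefficients in $\Z$. Indeed, express them as rational polynomials in an integral primitive element $\theta$ of $K$, clear denominators, and treat $\theta$ as an unknown subject to its minimal equation. Any root of that equation in $\cO_K$ is the image of $\theta$ under an automorphism of $K$, and automorphisms preserve $\cO_K$ and fix $\Z$.

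Fix a recursively enumerable set $\Sigma\subset\Z_{\geq2}$ which is not recursive. Combining the above with \cite{Dav73}, we obtain $f_j\in\Z[t,x]$ such that the equations $f_j(m,x)=0$ have a common solution in $\cO_K$ exactly when $m\in\Sigma$. Multiplying each $f_j$ by $2y-1$ preserves this property and makes all the schemes $Y_m$ nonempty. We conclude by Theorem~\ref{family}.
\end{proof}

\begin{corollary}
For every integer $N\geq0$, there is a class $\gamma$ in a product of projective spaces which is represented, up to the action of $G(\Z)$, by exactly $N$ smooth $\Z$-subschemes with geometrically connected fibers, and which is represented over $\Z[1/2]$ and over $\Z[1/3]$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{universal} to the subscheme of $\mathbb A^1_\Z$ defined by $(2x-1)(3x-1)\prod_{i=1}^N(x-i)$.
\end{proof}

\begin{remark}
If the axioms ZFC are consistent, then some $\nu_m$ has no realization over $\Z$ although ZFC does not prove this. Indeed, take $\Sigma$ not recursive in Theorem~\ref{main}. For $m\in\Sigma$, the existence of a realization is provable. If its nonexistence were provable for every $m\notin\Sigma$, then a search through all proofs would decide membership in $\Sigma$.
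\end{remark}

\end{document}
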